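\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\tb}{\boldsymbol t}
\newcommand{\lab}{\boldsymbol\lambda}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Nc}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ze}{\zeta}
\newcommand{\om}{\omega}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\len}{len}

\begin{document}

\title[Bethe ansatz equations, strings, and quasi-polynomials]
{XXZ-type Bethe ansatz equations, exact strings, and quasi-polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

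\begin{abstract}
We give a necessary and sufficient condition for a solution of the XXZ-type
Bethe ansatz equations for $\mathfrak{sl}_N$ to come from a collection of
quasi-polynomials. This removes the admissibility assumption from a theorem of
J.\,R.~Li and V.~Tarasov. The criterion is finite and explicit. It covers all
solutions except those with complete strings at a root of unity and a resonant
twist. In that case we prove that no criterion by polynomial equations exists.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the following question: which solutions of the
XXZ-type Bethe ansatz equations for $\mathfrak{sl}_N$ are given by roots of
discrete Wronskians of quasi-polynomials? We call such solutions realizable.
Li and Tarasov \cite{LT}, following Mukhin and Varchenko \cite{MV1,MV3}, proved
that a regular solution is realizable if it is admissible, that is, has no zero
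roots and no two roots of the same colour with ratio $q^2$. Non-admissible
solutions occur already for the Heisenberg chain, and some of them are
realizable while others are not.

For $N=2$ and the homogeneous spin-$\frac12$ chain, the realizable solutions
were singled out by Granet and Jacobsen \cite{GJ} in the XXX case, by two
divisibility conditions, and in \cite{BGJN} in the XXZ case. Higher spins are
studied in \cite{HJZ} and roots of unity in \cite{HJM}. In higher rank, Marboe
and Volin \cite{MaV} showed for XXX chains of vector representations that it is
enough to impose divisibility conditions at all boxes of a Young diagram, whose
size is the length of the chain. Trigonometric versions of their system appear
in \cite{Ne,GJS}. The approach by $q$-opers in \cite{FKSZ,KZ} assumes that the
solution is nondegenerate.

Our main result, Theorem~\ref{main}, is a criterion of realizability for any $N$
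and any Drinfeld polynomials. It allows multiple roots, zero roots, and strings
of any length. It has no assumptions if $q$ is not a root of unity. At a root of
unity it excludes only complete strings combined with a resonant twist. For that
case we give no general criterion. Instead we show that the set of parameters
for which a given regular solution is realizable can then be an arbitrary
constructible set.

The method is to look for a lattice invariant under a bidiagonal difference
connection. This connection is a form of the discrete Miura oper of \cite{MV2}.
Removing apparent singularities of a difference system by a gauge transformation
is a standard idea, see for instance \cite{BJ}.

Section~\ref{s-bae} fixes the notation. The criterion is stated in
Section~\ref{s-qpol} and proved in Section~\ref{s-proof}. In Section~\ref{s-one}
we show when it reduces to rank one; this contains the theorem of \cite{LT} as
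a special case. In Section~\ref{s-fus} we express realizability by the absence
of poles in finitely many fused transfer matrix eigenvalues. For the homogeneous
chain of vector representations, $2N-2$ of them suffice, whatever the length of
the chain. We also prove there that limits of admissible regular solutions with
nonzero roots are realizable up to complete strings. Section~\ref{s-univ} treats
the excluded case, using a lemma proved in the Appendix.

\section{Bethe ansatz equations and strings}\label{s-bae}

\subsection{Bethe ansatz equations}
Fix $q\ne0,\pm1$ and a value of $\log q$. Let $\ell$ be the multiplicative order
of $q^2$, so $2\le\ell\le\infty$. Put $K=\C(x)$ and $R=\C[x,x^{-1}]$. We treat
$s=\log x$ as an independent variable and define the automorphism $\tau$ of
$K(s)$ by
\[
\tau x=q^{-2}x,\qquad \tau s=s-2\log q .
\]
In products, $\tau$ acts only on the factor next to it. The order of vanishing
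at $x=0$ is denoted by $\ord$. It is a $\tau$-invariant valuation of $K(s)$.
We will often use that
\begin{equation}\label{surj}
1-c\,\tau\ \text{ maps }\ x^n\C[s]\ \text{ onto itself for all }\
c\in\C,\ n\in\mathbb Z .
\end{equation}

Fix $N\ge2$, monic polynomials $T_1,\dots,T_{N-1}$, and
$\lab=(\la_1,\dots,\la_N)\in\C^N$. Put $\ze_i=q^{-2\la_i}$. A \emph{point} is
a family $\tb=(t^{(i)}_j)$ of complex numbers, $1\le i\le N-1$, $1\le j\le l_i$,
taken up to permutations of coordinates with the same superscript. Set
\[
p_i=\prod_{j=1}^{l_i}(x-t^{(i)}_j),\qquad p_0=p_N=1,\qquad
f_i=\frac{T_i\,p_{i-1}\,\tau p_{i+1}}{p_i\,\tau p_i}\,,
\]
and consider the polynomials
\begin{equation}\label{P}
P_i=\tau^{-1}p_i\cdot p_i\cdot\tau p_i\cdot
\bigl(q^{2\la_{i+1}}f_i+q^{2\la_i}\tau^{-1}f_i\bigr),\qquad i=1,\dots,N-1 .
\end{equation}
The XXZ-type Bethe ansatz equations are $P_i(t^{(i)}_j)=0$ for all $i,j$. As in
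\cite{LT}, a point $\tb$ is a \emph{regular solution} if $p_i$ divides $P_i$ for
all $i$. It is \emph{admissible} if $p_i$ and $\tau p_i$ are coprime for all $i$.

\subsection{Strings}
For a nonzero polynomial $p$, let $m(p)$ be the supremum of integers $m\ge0$ such
that $p$ vanishes at $a,aq^{-2},\dots,aq^{-2(m-1)}$ for some $a\ne0$.
If $m(p)<\infty$, then
\begin{equation}\label{bez}
p,\ \tau p,\ \dots,\ \tau^{m(p)}p\quad\text{generate the unit ideal of }R .
\end{equation}
We have $m(p)=\infty$ exactly when $\ell<\infty$ and $p$ has a factor
$x^\ell-c$ with $c\ne0$. The roots of such a factor form a \emph{complete
string}, cf.~\cite{FM}. Put $m_i=m(p_i)$. Thus $\tb$ is admissible if and only
if its coordinates are nonzero and all $m_i\le1$.

Two points $\tb,\tb'$ are \emph{equivalent} if all ratios $p_i/p'_i$ are
$\tau$-invariant and have order zero at $x=0$. This means that $\tb'$ is obtained
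from $\tb$ by adding and deleting complete strings. For $\ell=\infty$, equivalent
points coincide.

\section{Quasi-polynomials}\label{s-qpol}

\subsection{Collections of quasi-polynomials}
A quasi-polynomial of type $\alpha$ is an element of $x^\alpha\C[x,s]$, and
$\tau x^\alpha=q^{-2\alpha}x^\alpha$. For quasi-polynomials $u_1,\dots,u_N$ and
$I=\{i_1<\dots<i_r\}$, put $W[u_I]=\det(\tau^{b-1}u_{i_a})_{a,b=1}^r$ and
$\la_I=\sum_{a\in I}\la_a$. Let $Q_0=Q_1=1$ and
\[
Q_r=\prod_{i=2}^r\ \prod_{j=0}^{r-i}\tau^jT_{N-i+1},\qquad r=2,\dots,N .
\]
Then $Q_r$ divides $Q_{r+1}$, and
\begin{equation}\label{QQ}
Q_{r+1}\,\tau Q_{r-1}=T_{N-r}\,Q_r\,\tau Q_r,\qquad r=1,\dots,N-1 .
\end{equation}

Call a point $\tb$ \emph{realizable} if there are quasi-polynomials
$u_1,\dots,u_N$ of types $\la_1,\dots,\la_N$ such that
\begin{align}
W[u_I]&\in x^{\la_I}Q_{|I|}\,\C[x,s]&&\text{for all }I,\label{r1}\\
W[u_I]&=x^{\la_I}Q_{N-i}\,p_i&&\text{for }I=\{i+1,\dots,N\},\quad
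i=0,\dots,N-1.\label{r2}
\end{align}
In the terminology of \cite{LT}, this says that $\mathcal U=(u_1,\dots,u_N)$ is
a regular collection of type $\lab$ with preframe
$\mathcal T=(T_1,\dots,T_{N-1},1)$ and that $\tb=X_{\mathcal U,\mathcal T}$.
The nonzero constants allowed there in \eqref{r2} can be removed by rescaling
the $u_a$.

\begin{thm}[{\cite[Theorems 3.2 and 3.4]{LT}}]\label{LT}
A realizable point is a regular solution. An admissible regular solution is
realizable.
\end{thm}

\subsection{Main result}
Let $\eps_1,\dots,\eps_N$ be the standard basis of $K^N$ and $E_{ab}$ the matrix
units. Put
\begin{equation}\label{A}
A=\sum_{i=1}^N\ze_iE_{ii}-\sum_{i=1}^{N-1}f_iE_{i,i+1},\qquad
\nabla v=A\,\tau v,\qquad w_{j,k}=\nabla^k(p_{j-1}\eps_j).
\end{equation}
Explicitly, the $a$-th coordinate of $w_{j,k}$ is zero for $a>j$, and for
$a\le j$ it equals
\begin{equation}\label{w}
(-1)^{j-a}\,\tau^kp_{j-1}\sum_{0\le k_a<\dots<k_{j-1}<k}\ \
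\prod_{b=a}^{j-1}\tau^{k_b}f_b\ \prod_{b=a}^{j}\ze_b^{\,k_b-k_{b-1}-1},
\end{equation}
where $k_{a-1}=-1$ and $k_j=k$. The \emph{bracket} of $v_1,\dots,v_i\in K^N$,
$1\le i\le N$, is $p_i$ times the minor formed by their first $i$ coordinates:
\[
[v_1,\dots,v_i]=p_i\,\det\bigl((v_b)_a\bigr)_{a,b=1}^i .
\]

Call $\tb$ \emph{tame} if for every $j$ with $m_{j-1}=\infty$ we have
$\ze_j^\ell\ne\ze_a^\ell$ for all $a<j$. A point without complete strings is
tame. Every point is tame if $\ell=\infty$, or if $\ell<\infty$ and
$\ze_1^\ell,\dots,\ze_N^\ell$ are distinct. For tame $\tb$, let $\Vc$ be the
finite set that contains, for each $j=1,\dots,N$,
\begin{align*}
&\text{the vectors }\ w_{j,k},\quad 0\le k\le m_{j-1}+1,
&&\text{if }m_{j-1}<\infty,\\
&\text{the vector }\ g_j=\textstyle\prod_{a<j}(\nabla^\ell-\ze_a^\ell)\,\eps_j,
&&\text{if }m_{j-1}=\infty .
\end{align*}
Finally, put
\[
\nu_a=\ord p_{a-1}-\ord p_a+\sum_{j=a}^{N-1}\ord T_j,\qquad
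\nu_I=\sum_{a\in I}\nu_a .
\]

\begin{thm}\label{main}
A tame point $\tb$ is realizable if and only if
\begin{align}
\nu_I&\ge\ord Q_{|I|}&&\text{for all }I\subset\{1,\dots,N\},\label{zero}\\
[v_1,\dots,v_i]&\in\C[x,x^{-1}]&&\text{for all }i=1,\dots,N\text{ and }
v_1,\dots,v_i\in\Vc .\label{br}
\end{align}
\end{thm}

Condition \eqref{zero} says that $(\nu_a)$ is a weight of the irreducible
$\mathfrak{gl}_N$-module with highest weight
$\bigl(\sum_{j\ge a}\ord T_j\bigr)_{a=1}^N$. It holds automatically if the
coordinates of $\tb$ are nonzero. We do not assume that $\tb$ solves the Bethe
ansatz equations; this follows from \eqref{zero} and \eqref{br}.

The proof occupies Section~\ref{s-proof}. We restate realizability in terms of
a triangular matrix, separate the contribution of $x=0$, and then build the
matrix from the lattice spanned by $\Vc$.

\begin{example}\label{two}
Let $N=2$ and $m_1<\infty$. Then $w_{1,k}=\ze_1^k\eps_1$, and
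$[w_{2,k'},w_{2,k}]$ is a constant multiple of $\tau^{k'}[w_{2,k-k'}]$ for
$k'<k$. So \eqref{zero} reads $\ord p_1\le\ord T_1$, and \eqref{br} reads
\begin{equation}\label{N2}
-\ze_2^{1-k}\,[w_{2,k}]=
p_1\,\tau^kp_1\sum_{b=0}^{k-1}(\ze_1/\ze_2)^b\,\tau^bf_1\in R,
\qquad k=1,\dots,m_1+1 .
\end{equation}

The range of $k$ cannot be shortened. Let $\ell=\infty$, $m\ge1$, and
\[
p_1=\prod_{k=1}^{m+1}(x-q^{-2k}),\qquad T_1=\prod_{k=1}^m(x-q^{-2k})^2 .
\]
Then $m_1=m+1$. The poles of $\tau^bf_1$ are simple and lie at $q^{2b}$ and
$q^{2b-2m-2}$. For $0\le b<k\le m+1$, they are roots of $\tau^kp_1$ and $p_1$
respectively, so \eqref{N2} holds for $k\le m_1$. For $k=m+2$, the point $x=1$ is
not a root of $p_1\tau^kp_1$ and is a pole of exactly two terms, $b=0$ and
$b=m+1$. Their residues cancel only for finitely many values of $\ze_1/\ze_2$.
For all other values, $\tb$ is a regular solution that is not realizable.
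\end{example}

\section{Proof of Theorem \ref{main}}\label{s-proof}

\subsection{Fundamental matrices}
``Triangular'' always means upper triangular. Matrices and semilinear operators
act on exterior powers multiplicatively. Put $w_k=w_{N,k}$ and
\[
\om_i=p_i\,\eps_{i+1}\wedge\dots\wedge\eps_N,\qquad i=0,\dots,N,
\]
so that
\begin{equation}\label{pair}
v_1\wedge\dots\wedge v_i\wedge\om_i=
[v_1,\dots,v_i]\;\eps_1\wedge\dots\wedge\eps_N .
\end{equation}

\begin{lem}\label{wedge}
$w_0\wedge\dots\wedge w_{r-1}=Q_r\,\om_{N-r}$ for $r=1,\dots,N$.
\end{lem}
\begin{proof}
Let $\rho_0=p_{N-1}$ and $\rho_k=f_{N-k}\,\tau\rho_{k-1}$. By induction, $w_k$ is
$(-1)^k\rho_k\eps_{N-k}$ plus a combination of $\eps_a$ with $a>N-k$. Hence
\begin{equation}\label{rho}
w_0\wedge\dots\wedge w_{r-1}=
\rho_0\cdots\rho_{r-1}\;\eps_{N-r+1}\wedge\dots\wedge\eps_N .
\end{equation}
By \eqref{QQ} and induction, $\rho_k=p_{N-k-1}Q_{k+1}/(p_{N-k}Q_k)$.
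\end{proof}

Let $\theta=\diag(\ze_1,\dots,\ze_N)\,\tau$. A \emph{fundamental matrix} is
a unitriangular matrix $\Psi$ over $K[s]$ such that $\theta\Psi=\Psi A$.
Equivalently, $\theta(\Psi v)=\Psi\nabla v$ for all $v$, or
\begin{equation}\label{entry}
(\ze_j-\ze_a\tau)\Psi_{aj}=f_{j-1}\Psi_{a,j-1},\qquad a<j .
\end{equation}
Denote by $(\Psi\om_i)_I$, $|I|=N-i$, the coordinates of $\Psi\om_i$. Notice that
\begin{equation}\label{col}
(\Psi\om_{j-1})_{\{a,j+1,\dots,N\}}=p_{j-1}\Psi_{aj},\qquad a\le j .
\end{equation}

\begin{lem}\label{fund}
A point is realizable if and only if there is a fundamental matrix $\Psi$ such
that all $\Psi\om_i$ have coordinates in $\C[x,s]$.
\end{lem}
\begin{proof}
Given $\Psi$, put $u_a=x^{\la_a}(\Psi w_0)_a$. Then
$\tau^ku_a=x^{\la_a}(\Psi w_k)_a$. By Lemma~\ref{wedge},
$W[u_I]=x^{\la_I}Q_r(\Psi\om_{N-r})_I$ for $|I|=r$, which gives \eqref{r1} and
\eqref{r2}.

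Conversely, given $u_1,\dots,u_N$, let $z_k$ be the vector with coordinates
$x^{-\la_a}\tau^ku_a$, so that $z_k=\theta^kz_0$. Let $F_r$ be the span of
$z_0,\dots,z_{r-1}$ over $K(s)$. By \eqref{r2}, the minor formed by the last $r$
coordinates of these vectors is $Q_rp_{N-r}\in K^\times$. Hence there is
a unitriangular matrix $\Psi$ whose last $r$ columns span $F_r$ for every $r$.
Its entries lie in $K[s]$ by Cramer's rule, and
\begin{equation}\label{z}
z_0\wedge\dots\wedge z_{r-1}=Q_r\,\Psi\om_{N-r} .
\end{equation}
By \eqref{r1}, all $\Psi\om_i$ have coordinates in $\C[x,s]$.

Since $\theta F_r\subset F_{r+1}$, the triangular matrix
$A'=\Psi^{-1}\theta\Psi$ has the form \eqref{A} with some $f'_i$ in place of
$f_i$. Moreover, $z_k=\Psi(A'\tau)^kw_0$. Define $\rho'_k$ from the $f'_i$ as in
the proof of Lemma~\ref{wedge}. Formula \eqref{rho} for $A'$ together with
\eqref{z} gives $\rho'_k=\rho_k$ for all $k$. Therefore $f'_i=f_i$ and $A'=A$.
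\end{proof}

\subsection{The point $x=0$}
Call a fundamental matrix \emph{Laurent} if all $\Psi\om_i$ have coordinates in
$R[s]$.

\begin{prop}\label{atzero}
A point is realizable if and only if it satisfies \eqref{zero} and has a Laurent
fundamental matrix.
\end{prop}
\begin{proof}
Let $\Psi$ be a fundamental matrix, $x^\nu=\diag(x^{\nu_a})$, and
$\Phi=\Psi x^\nu$. For $|I|=r$, let $\Phi_I$ be the minor of $\Phi$ in the rows
$I$ and the last $r$ columns. Since
$\nu_{N-r+1}+\dots+\nu_N=\ord p_{N-r}+\ord Q_r$, we have
\[
\ord(\Psi\om_{N-r})_I=\ord\Phi_I-\ord Q_r .
\]
By Lemma~\ref{fund}, it suffices to prove two claims:
\begin{enumerate}
\item[(a)] $\ord\Phi_I\le\nu_I$ for every fundamental matrix and every $I$;
\item[(b)] if a Laurent fundamental matrix exists, it can be chosen so that
$\ord\Phi_I\ge\nu_I$ for all $I$.
\end{enumerate}

(a) We have $\theta\Phi=\Phi\tilde A$ with $\tilde A=x^{-\nu}A\,\tau(x^\nu)$.
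Since $\ord f_a=\nu_a-\nu_{a+1}$, all diagonal and superdiagonal entries of the
bidiagonal matrix $\tilde A$ have order zero. Let $S$ be the $K(s)$-span of the
rows of $\Phi$ labeled by $I$. It is preserved by the map
$z\mapsto\tau^{-1}(z\tilde A)$. Let $\Oc\subset K(s)$ be the valuation ring of
$\ord$, and let $\bar S\subset\C(s)^N$ be the reduction of $S\cap\Oc^N$ modulo
$x$. Then $\dim\bar S=r$, and $\bar S$ is preserved by
$z\mapsto\tau^{-1}(z\tilde A(0))$.

If the last nonzero coordinate of $z$ has number $a<N$, then that of its image
has number $a+1$. Exactly $r$ numbers occur as positions of last nonzero
coordinates of vectors in $\bar S$, so they must be $N-r+1,\dots,N$. Thus, for
a basis of $S\cap\Oc^N$, the minor in the last $r$ columns is a unit of $\Oc$.
Hence $\Phi_I$ has the smallest order among the $r\times r$ minors in the rows
$I$. One of these is the principal minor $x^{\nu_I}$, which proves (a).

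(b) Fix $a$. We achieve $\ord\Psi_{aj}\ge\nu_a-\nu_j$ for $j=a+1,\dots,N$ in
turn, changing only row $a$. Suppose the inequality holds for $j-1$. Then the
right side of \eqref{entry} has order at least $\nu_a-\nu_j$. Let $c\in R[s]$ be
the sum of the terms of order less than $\nu_a-\nu_j$ in the expansion of
$\Psi_{aj}$ in powers of $x$. Then $\ze_a\tau c=\ze_jc$. So subtracting $c$ times
row $j$ from row $a$ gives another fundamental matrix. It is Laurent, because we
have multiplied $\Psi$ on the left by a matrix over $R[s]$. The entries
$\Psi_{ab}$ with $b<j$ are unchanged, and the inequality now holds for $j$.

Do this for every $a$. Then all entries of row $a$ of $\Phi$ have order at least
$\nu_a$, which proves (b).
\end{proof}

\subsection{Invariant lattices}
Suppose that $\ell<\infty$ and $\ze_j^\ell\ne\ze_a^\ell$ for all $a<j$. The
operator $\nabla^\ell$ is $K$-linear and triangular with diagonal
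$(\ze_a^\ell)$. On the span of $\eps_1,\dots,\eps_j$ it has the simple eigenvalue
$\ze_j^\ell$ with eigenvector $g_j$. The $j$-th coordinate of $g_j$ is a nonzero
constant. Since $\nabla$ commutes with $\nabla^\ell$, it follows that
\begin{equation}\label{g}
\nabla g_j=\ze_j\,g_j .
\end{equation}

\begin{lem}\label{nec}
Let $\Psi$ be a Laurent fundamental matrix and
$L_\Psi=\{v\in K^N:\Psi v\in R[s]^N\}$. Then all brackets of elements of $L_\Psi$
lie in $R$. The $R$-module $L_\Psi$ contains all $w_{j,k}$, $k\ge0$, and it
contains $\Vc$ if $\tb$ is tame.
\end{lem}
\begin{proof}
Applying $\Psi$ to \eqref{pair} shows that the brackets lie in $R[s]\cap K=R$.
The module $L_\Psi$ is $\nabla$-invariant and contains $p_{j-1}\eps_j$ by
\eqref{col}, so it contains all $w_{j,k}$.

Let $g_j\in\Vc$ and $y=\Psi g_j$. By \eqref{g}, $\theta y=\ze_jy$, hence
$\ze_a^\ell\tau^\ell y_a=\ze_j^\ell y_a$. Comparing leading coefficients in $s$
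gives $y_a=0$ for $a<j$. So $y$ is a constant multiple of $\eps_j$, and
$g_j\in L_\Psi$.
\end{proof}

A \emph{good lattice} is an $R$-module $L\subset K^N$ spanned by $N$ vectors with
determinant $1$, such that $\nabla L\subset L$ and all brackets of elements of
$L$ lie in $R$. Since $R$ is a principal ideal domain, $L=GR^N$ for a triangular
matrix $G$. We normalize its diagonal entries $b_1,\dots,b_N$ to be ratios of
monic polynomials not vanishing at $0$. Then $b_1\cdots b_N=1$. Put
\[
B_i(L)=b_{i+1}\cdots b_N .
\]
This function generates the $R$-module spanned by the minors formed by the last
$N-i$ coordinates of $N-i$ elements of $L$.

We also record the effect of equivalence. Let $\tb'$ be equivalent to $\tb$,
with $p'_i=p_i/B_i$, and let $b=\diag(B_{j-1}/B_j)_{j=1}^N$. Then
\begin{equation}\label{eqv}
\det b=1,\quad A'=b^{-1}Ab,\quad w'_k=b^{-1}w_k,\quad
[b^{-1}v_1,\dots,b^{-1}v_i]'=[v_1,\dots,v_i],\quad \nu'_a=\nu_a .
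\end{equation}

\begin{prop}\label{lat}
Let $L$ be a good lattice for $\tb$. Then the functions $p_i/B_i(L)$ are monic
polynomials and define a point $\tb'$ equivalent to $\tb$. If \eqref{zero} holds,
then $\tb'$ is realizable.
\end{prop}
\begin{proof}
The triangular matrix $\hat A=G^{-1}A\,\tau G$ has entries in $R$ and diagonal
entries $\ze_j\,\tau b_j/b_j$. The ratios $\tau b_j/b_j$ have product $1$, so
they are units of $R$. They take the value $1$ at $x=0$, so $\tau b_j=b_j$. The
function $p_i/B_i(L)=p_i\,b_1\cdots b_i$ is the bracket of the first $i$ columns
of $G$. It lies in $R$ and has nonnegative order, so it is a monic polynomial.

By \eqref{eqv}, $b^{-1}L$ is a good lattice for $\tb'$ with the unitriangular
basis $b^{-1}G$. We may therefore assume that $G$ is unitriangular and
$\tb'=\tb$. By \eqref{surj}, the equations
\[
(\ze_a\tau-\ze_j)\,\Xi_{aj}=\sum_{a\le c<j}\Xi_{ac}\hat A_{cj},\qquad a<j,
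\]
can be solved recursively for a unitriangular matrix $\Xi$ over $R[s]$. Then
$\theta\Xi=\Xi\hat A$, so $\Psi=\Xi G^{-1}$ is a fundamental matrix. By
\eqref{pair}, the coordinates of $G^{-1}\om_i$ are, up to sign, brackets of
columns of $G$. Thus $\Psi$ is Laurent, and Proposition~\ref{atzero} applies.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{s-end}
The conditions are necessary by Proposition~\ref{atzero} and Lemma~\ref{nec}.

Assume \eqref{zero} and \eqref{br}. We construct a unitriangular matrix $G$
column by column. Suppose $m_{j-1}<\infty$. The $j$-th coordinate of $w_{j,k}$ is
$\ze_j^k\tau^kp_{j-1}$. By \eqref{bez}, some $R$-linear combination of the
$w_{j,k}$ with $0\le k\le m_{j-1}$ has $j$-th coordinate $1$. Take it as
$G\eps_j$. If $m_{j-1}=\infty$, take the appropriate constant multiple of $g_j$.

Let $L$ be the $R$-span of $\Vc$. By \eqref{br}, all brackets of elements of $L$
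lie in $R$. The case $i=N$ and Cramer's rule give $L=GR^N$. By \eqref{g} and the
relation $\nabla w_{j,k}=w_{j,k+1}$, we have $\nabla(G\eps_j)\in L$ for all $j$.
So $L$ is a good lattice with all $B_i(L)=1$, and $\tb$ is realizable by
Proposition~\ref{lat}. \qed

\section{Reduction to rank one}\label{s-one}

Adapting a term of \cite{MV1}, call $\tb$ \emph{fertile} if for every
$i=1,\dots,N-1$ there is $\tilde p_i\in\C[x,s]$ such that
\begin{equation}\label{fert}
\ze_{i+1}\,\tilde p_i\,\tau p_i-\ze_i\,p_i\,\tau\tilde p_i=
T_i\,p_{i-1}\,\tau p_{i+1}.
\end{equation}
This is the $QQ$-system of \cite{FKSZ} with logarithms allowed. Substituting
$f_i=(\ze_{i+1}-\ze_i\tau)(\tilde p_i/p_i)$ into \eqref{P} shows that a fertile
point is a regular solution. Let $c_i$ be the largest monic $\tau$-invariant
divisor of $p_i$ with $c_i(0)\ne0$.

\begin{prop}\label{rank1}
A point is fertile if and only if, for every $i$, we have
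$\ord p_i\le\ord(T_i\,p_{i-1}\,p_{i+1})$ and
\begin{equation}\label{fk}
\frac{p_i\,\tau^kp_i}{c_i}\,\sum_{b=0}^{k-1}(\ze_i/\ze_{i+1})^b\,\tau^bf_i\in R,
\qquad k=1,\dots,m(p_i/c_i)+1 .
\end{equation}
\end{prop}
\begin{proof}
Let $V$ be the right side of \eqref{fert}. Both \eqref{fert} and the case $k=1$
of \eqref{fk} force $c_i$ to divide $V$. When it does, solvability of
\eqref{fert} is realizability for $N=2$, with $p_i/c_i$ in place of $p_1$, the
monic multiple of $V/c_i$ in place of $T_1$, and $(\la_i,\la_{i+1})$ in place of
$\lab$. Now apply Example~\ref{two}.
\end{proof}

Call $\tb$ \emph{separated} if for every $i$ the three polynomials $p_i$,
$\tau p_i$ and $p_{i-1}\,\tau p_{i+1}$ have no common root. Tameness is not
needed in the next theorem.

\begin{thm}\label{sep}
A separated point is realizable if and only if it is fertile.
\end{thm}

An admissible point is separated, and for it only $k\le2$ occurs in \eqref{fk}.
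The expression there is $T_i\,p_{i-1}\tau p_{i+1}$ for $k=1$ and
$\ze_i\,\tau(P_i/p_i)$ for $k=2$. So Theorem~\ref{sep} and
Proposition~\ref{rank1} contain the second part of Theorem~\ref{LT}.

\begin{proof}
If $\Psi$ is as in Lemma~\ref{fund}, then $\tilde p_i=p_i\Psi_{i,i+1}$ solves
\eqref{fert}, by \eqref{entry} and \eqref{col}.

Conversely, let $\tb$ be separated and fertile. We construct vectors
$C_j\in\C[x,s]^j\subset\C[x,s]^N$ with $j$-th coordinate $p_{j-1}$, starting from
$C_1=\eps_1$, such that
\begin{equation}\label{C}
\ze_{j+1}\,\tau p_j\,C_{j+1}-p_j\,\theta C_{j+1}=T_j\,\tau p_{j+1}\,C_j .
\end{equation}
Suppose that $C_1,\dots,C_j$ are known. Abbreviate
\[
p=p_j,\quad \tilde p=\tilde p_j,\quad r=p_{j-1},\quad \sigma=\theta/\ze_j,\quad
\kappa=\ze_j/\ze_{j+1},\quad U=T_j\,\tau p_{j+1}/\ze_{j+1}.
\]
Then $Ur=\tilde p\,\tau p-\kappa p\,\tau\tilde p$, and we have to solve
$\tau p\,C_{j+1}-\kappa p\,\sigma C_{j+1}=UC_j$.

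By \eqref{C} for $j-1$, or trivially if $j=1$, we have
$\tau r\,C_j\equiv r\,\sigma C_j$ modulo $\tau p$. Since $\tb$ is separated,
there are polynomials $\alpha,\beta$ with $\alpha r+\beta\,\tau r\equiv1$ modulo
$\tau p$. Define $h$ by $\sigma h=\alpha C_j+\beta\,\sigma C_j$. Then
$r\,\sigma h\equiv C_j$ and $\tau r\,\sigma h\equiv\sigma C_j$ modulo $\tau p$.
Hence
\[
C_j=r\,h+p\,y=r\,\sigma h+\tau p\;y'
\]
for some $y,y'\in\C[x,s]^j$. Put
$E=UC_j-\tilde p\,\tau p\;h+\kappa p\,\tau\tilde p\;\sigma h$. Substitution gives
\begin{gather*}
E=p\,\bigl(Uy+\kappa\,\tau\tilde p\,(\sigma h-h)\bigr)
 =\tau p\,\bigl(Uy'+\tilde p\,(\sigma h-h)\bigr),\\
rE=p\,\tau p\,\bigl(\tilde p\,y-\kappa\,\tau\tilde p\;y'\bigr).
\end{gather*}
Thus $p\,\tau p$ divides $pE$, $\tau p\,E$ and $rE$. As $p,\tau p,r$ have no
common root, it divides $E$. By \eqref{surj}, there is $Y\in\C[x,s]^j$ with
$Y-\kappa\sigma Y=E/(p\,\tau p)$. Then
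\begin{equation}\label{Cn}
C_{j+1}=\tilde p\,h+p\,(Y+\eps_{j+1})
\end{equation}
solves \eqref{C}. Modulo $p$, both $C_j$ and $C_{j+1}$ are multiples of $h$, so
$p_j$ divides $C_j\wedge C_{j+1}$.

By \eqref{C}, the matrix $\Psi$ with columns $C_j/p_{j-1}$ is fundamental. Let
$\Omega_i=\Psi\om_i$, so $\Omega_N=1$ and $\Omega_{N-1}=C_N$. Since $A$ is
bidiagonal, for $1\le i\le N-1$ the vectors
\[
C_i\wedge\Omega_i,\qquad C_i\wedge\theta\Omega_i,\qquad
p_i^{-1}\,C_i\wedge C_{i+1}\wedge\theta\Omega_{i+1}
\]
are nonzero constant multiples of $p_i\,\Omega_{i-1}$, $\tau p_i\,\Omega_{i-1}$
and $\tau p_{i+1}\,\Omega_{i-1}$ respectively. The polynomials
$p_i,\tau p_i,\tau p_{i+1}$ have no common root. By descending induction, all
$\Omega_i$ have coordinates in $\C[x,s]$, and Lemma~\ref{fund} applies.
\end{proof}

Marboe and Volin \cite{MaV} observed, for supersymmetric $Q$-systems, that the
relations attached to simple roots need not be sufficient. The same is true here.

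\begin{example}
Let $N=3$, $\ell=\infty$, $\lab=(1,0,0)$, and
\[
p_1=(x-1)^2,\quad p_2=(x-1)(x-q^{-2}),\quad T_1=1,\quad T_2=(x-q^2)(x-q^{-2}).
\]
Then $f_1=1/\bigl((x-1)(x-q^2)\bigr)$ and $f_2=q^4$. The point is fertile, with
$\tilde p_1=(x-1)/(1-q^2)$ and $\tilde p_2=q^4p_2\,s/(2\log q)$. By \eqref{w},
\[
[w_{3,3}]=q^4\,p_1\,\tau^3p_2\,(2f_1+q^{-2}\tau f_1).
\]
At $x=q^2$ the last factor has residue $1/(q^2-1)$, and $p_1\tau^3p_2$ does not
vanish. So the point is not realizable.
\end{example}

\section{Fused transfer matrices and limits of solutions}\label{s-fus}

\subsection{Fused transfer matrices}
For a partition $\mu=(\mu_1\ge\dots\ge\mu_N=0)$ with $\len\mu$ nonzero parts, put
\[
\Delta_\mu=\det\bigl(w_{\mu_N},\,w_{\mu_{N-1}+1},\,\dots,\,w_{\mu_1+N-1}\bigr)
\in K .
\]
By Lemma~\ref{wedge}, $\Delta_\varnothing=Q_N$. Up to normalization, $\Delta_\mu$
is the Casorati determinant that the analytic Bethe ansatz assigns to the
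transfer matrix with auxiliary representation $\mu$, see \cite{KLWZ,KNS}.
The proofs do not use this interpretation.

\begin{thm}\label{fus}
Assume that $m=m(Q_N)$ is finite, which is automatic if $\ell=\infty$.
An arbitrary point $\tb$ is equivalent to a realizable point if and only if
\eqref{zero} holds and
\begin{equation}\label{F}
\Delta_\mu/Q_{N-\len\mu}\in\C[x,x^{-1}]\qquad\text{for all $\mu$ with }
\mu_1\le m+1 .
\end{equation}
In that case $L=Rw_0+\dots+Rw_{m+N-1}$ is a good lattice, and the only realizable
point equivalent to $\tb$ is given by the polynomials $p_i/B_i(L)$.
In particular, for $\ell=\infty$, conditions \eqref{zero} and \eqref{F} are
necessary and sufficient for $\tb$ to be realizable.
\end{thm}
\begin{proof}
By \eqref{eqv}, both conditions depend only on the equivalence class of $\tb$.
By Lemma~\ref{wedge} and \eqref{pair},
\begin{equation}\label{Db}
\det(w_{k_1},\dots,w_{k_i},w_0,\dots,w_{N-i-1})=
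Q_{N-i}\,[w_{k_1},\dots,w_{k_i}].
\end{equation}
So the conditions are necessary by Proposition~\ref{atzero} and Lemma~\ref{nec}.

Assume \eqref{zero} and \eqref{F}. Applying $\nabla$ to $N$ vectors applies
$\ze_1\cdots\ze_N\,\tau$ to their determinant. So every $N\times N$ minor of
$(w_0,\dots,w_{m+N})$ is a constant multiple of some $\tau^k\Delta_\mu$ with
$\mu_1\le m+1$, and lies in $R$. The minors not involving $w_{m+N}$ include
nonzero constant multiples of $Q_N,\dots,\tau^mQ_N$, so they generate $R$ by
\eqref{bez}. Hence $L$ has a basis with determinant $1$. By Cramer's rule
$w_{m+N}\in L$, so $\nabla L\subset L$.

For $i<N$ and $k_1,\dots,k_i<m+N$, the left side of \eqref{Db} is zero or
$\pm\Delta_\mu$ with $\len\mu\le i$ and $\mu_1\le m$. As $Q_{N-i}$ divides
$Q_{N-\len\mu}$, the bracket lies in $R$. Thus $L$ is good, and
Proposition~\ref{lat} gives the realizable point.

By \eqref{eqv}, the polynomials $p_i/B_i(L)$ depend only on the class of $\tb$.
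So for uniqueness it suffices to show that all $B_i(L)=1$ when $\tb$ itself is
realizable. In that case $L=GR^N\subset L_\Psi$ by Lemma~\ref{nec}. The diagonal
entries $b_j$ of $\Psi G$ then lie in $R$ and have product $1$, so all $b_j=1$.
\end{proof}

The bound $\mu_1\le m+1$ does not depend on $\tb$. It is sharp by
Example~\ref{two}, where $m(Q_2)=m$ and $\Delta_{(k)}=-[w_{2,k+1}]$.

The next corollary applies to the homogeneous chain $T_1=(x-1)^n$ for every $q$.
It is an $\mathfrak{sl}_N$ counterpart of the two conditions of \cite{GJ}.

\begin{cor}
Let $T_2=\dots=T_{N-1}=1$ and $m(T_1)\le1$. Then \eqref{F} in Theorem~\ref{fus}
can be replaced by the $2N-2$ conditions
\[
\Delta_{(1^a)},\ \Delta_{(2,1^{a-1})}\in\C[x,x^{-1}],\qquad a=1,\dots,N-1 .
\]
\end{cor}
\begin{proof}
The conditions are necessary by \eqref{eqv}, \eqref{Db} and Lemma~\ref{nec}.
Assume that they hold. Here $Q_N=T_1$ and $Q_r=1$ for $r<N$. So it suffices to
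show that all $N\times N$ minors of $(w_0,\dots,w_{N+1})$ are regular at every
$c\ne0$. The conditions give this for the minors of $(w_0,\dots,w_N)$, for their
shifts, which are the minors of $(w_1,\dots,w_{N+1})$, and for the minors of
$(w_0,\dots,w_{N-1},w_{N+1})$.

If $T_1(c)\ne0$, Cramer's rule expresses $w_N$ and $w_{N+1}$ through
$w_0,\dots,w_{N-1}$ with coefficients regular at $c$. Otherwise
$(\tau T_1)(c)\ne0$, and it expresses $w_0$ and $w_{N+1}$ through
$w_1,\dots,w_N$ in the same way. In both cases the claim follows.
\end{proof}

\subsection{Limits of admissible solutions}
Non-admissible solutions are often selected by deforming a parameter, such as the
twist \cite{NW}. In the next theorem all parameters may be deformed. The
quasi-polynomials themselves are not assumed to converge.

\begin{thm}\label{limit}
Let $\tb_n$ be admissible regular solutions for data $\log q_n$, $\lab_n$,
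$T_{i,n}$, with $l_i$ and $\deg T_{i,n}$ independent of $n$. Suppose that these
data converge to $\log q$, $\lab$, $T_i$, and that $\tb_n$ converges to a point
$\tb$ with nonzero coordinates. Then $\tb$ becomes realizable after deleting some
complete strings. In particular, $\tb$ is realizable if it has no complete
strings.
\end{thm}
\begin{proof}
The subscript $n$ marks objects attached to $\tb_n$. Let $\Pi=p_1\cdots p_{N-1}$
and $D=\deg\Pi$. The point $\tb_n$ is realizable, so Section~\ref{s-end} gives
a good lattice $L_n$ that has a unitriangular basis and contains all
$p_{j-1,n}\eps_j$. Taking the bracket of $v\in L_n$ with the first $i-1$ of these
vectors shows that $\Pi_nv_i\in R$. So
$\Pi_nR^N\subset L_n\subset\Pi_n^{-1}R^N$.

Let $V$ be the space of $N$-tuples of polynomials of degree less than $2D$. It
maps isomorphically onto $(R/\Pi_n^2R)^N$. The subspace
$V_n=\{z\in V:z/\Pi_n\in L_n\}$ is isomorphic to $L_n/\Pi_nR^N$ and has dimension
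$ND$. Passing to a subsequence, assume that $V_n\to V_\infty$ in the
Grassmannian. Put $L=\Pi^{-1}V_\infty+\Pi R^N$.

Convergence of Laurent polynomials will mean coefficientwise convergence with
exponents in a fixed finite range. Since $\Pi(0)\ne0$, remainders modulo
$\Pi_n^2$ of a convergent sequence converge to the remainder of its limit modulo
$\Pi^2$. Hence $z/\Pi\in L$ if and only if $z=\lim z_n$ with $z_n/\Pi_n\in L_n$.
In particular, $L$ is an $R$-module.

Let $y_n\to y$ and $d_n\to d\ne0$ be Laurent polynomials such that $d_n$ and $d$
have the same lowest and highest exponents. If $y_n/d_n\in R$ for all $n$, then
$y/d\in R$ and $y_n/d_n\to y/d$. Therefore the following properties pass from
$L_n$ to $L$: invariance under $\nabla$; all brackets lie in $R$; all minors
formed by the last $N-i$ coordinates of $N-i$ elements lie in $R$.

The determinant of a basis of $L$ thus lies in $R$, and it is a unit because
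$\dim L/\Pi R^N=ND$. So $L$ is good and all $B_i(L)$ are polynomials. Condition
\eqref{zero} holds, and Proposition~\ref{lat} completes the proof.
\end{proof}

\section{Complete strings at a resonant twist}\label{s-univ}

For a fixed tame point with nonzero coordinates, Theorem~\ref{main} is a system
of polynomial equations on the coefficients of $T_1,\dots,T_{N-1}$. Without
tameness no such system exists in general, even if inequations are allowed too.
This follows from a universality statement in the spirit of Mn\"ev's theorem
\cite{Mn}.

\begin{thm}\label{univ}
Let $Z\subset\C^n$ be a constructible set. There are $N$ and $\ell_0$ with the
following property. For $\lab=0$ and any $q$ with $\ell_0\le\ell<\infty$, there
are a point $\tb$ with nonzero coordinates and polynomials
$T_i\in\C[z_1,\dots,z_n][x]$, monic in $x$, such that $\tb$ is a regular solution
for every $z\in\C^n$ and is realizable exactly for $z\in Z$.
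\end{thm}

Let $\pi=x-1$ and $\eta_i=\eps_{i+1}\wedge\dots\wedge\eps_N$. Denote by $\Nc(S)$
the group of unitriangular $N\times N$ matrices over a ring $S$. Call a function,
vector or matrix \emph{integral} if its entries lie in $\C[[\pi]]$.
A \emph{constraint} is a triple $(i,e,h)$ with $1\le i<N$, an integer $e\ge0$,
and $h\in\Nc(\C[z][\pi^{\pm1}])$. A matrix $g\in\Nc(\C((\pi)))$ satisfies it at
$z$ if $\pi^eg\,h(z)\,\eta_i$ is integral. As in \eqref{col}, the constraints
$(i,d,1)$ for $i=1,\dots,N-1$ force $\pi^dg$ to be integral.

\begin{proof}
By Lemma~\ref{enc}, there are $N$, $d$ and finitely many constraints
$(i_b,e_b,h_b)$, including all $(i,d,1)$, that have a common solution exactly for
$z\in Z$.

The group $\Nc(\C[z][\pi^{\pm1}])$ is generated by the matrices
$1+\kappa E_{i,i+1}$. So for every sufficiently large $\ell$ it contains
a sequence
\[
H_0=1,\quad H_1,\quad\dots,\quad H_\ell=1,\qquad
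H_{k+1}=H_k\Bigl(1-\sum_i\kappa_{i,k}E_{i,i+1}\Bigr),
\]
for which there are distinct $k_b\in[2,\ell-2]$ with $H_k=h_b$ whenever
$|k-k_b|\le2$. Choose $M\ge d$ such that all $\pi^M\kappa_{i,k}$ are integral and
all $\pi^MgH_k\eta_i$ are integral whenever $\pi^dg$ is. Take $k$ modulo $\ell$
and put
\[
n_{i,k}=\begin{cases}e_b,&(i,k)=(i_b,k_b),\\ M\,i(N-i),&\text{otherwise},\end{cases}
\qquad\quad p_i=\prod_{k=0}^{\ell-1}(x-q^{-2k})^{n_{i,k}} .
\]
This defines $\tb$. The polynomial $\tau^kp_i$ vanishes at $x=1$ to order
$n_{i,k}$.

If $\kappa_{i,k}\ne0$, then none of $k-1,k,k+1,k+2$ is among the $k_b$. In that
case $n_{i,k}+n_{i,k+1}-n_{i-1,k}-n_{i+1,k+1}=2M$. So in all cases the function
\[
\kappa_{i,k}\;\tau^k\Bigl(\frac{p_i\,\tau p_i}{p_{i-1}\,\tau p_{i+1}}\Bigr)
\]
is integral. By Hermite interpolation at the points $q^{-2k}$, for any $M'\ge0$
there are monic $T_i\in\C[z][x]$ such that all
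$\pi^{-M'}(\tau^kf_i-\kappa_{i,k})$ are integral. The function
$f_i+\tau^{-1}f_i$ can have a pole at $q^{-2k}$ only if $\kappa_{i,k}\ne0$ or
$\kappa_{i,k-1}\ne0$. Then the pole has order at most $M$, while
$n_{i,k\pm1}\ge M$. By \eqref{P}, $\tb$ is a regular solution for every $z$.

Write $\nabla^k=A_k\tau^k$, where $A_k=A\,\tau A\cdots\tau^{k-1}A$. For
$k\le\ell$, the difference $A_k-H_k$ vanishes at $x=1$ to an order that tends to
infinity with $M'$, uniformly in $z$. Let $\mathcal G$ be the set of
$g\in\Nc(\C((\pi)))$ with $\pi^{MN^2}g$ integral. Take $M'$ so large that
$gA_k\eta_i-gH_k\eta_i$ and $gA_\ell\,g^{-1}$ are integral for all
$g\in\mathcal G$. We have $\nabla^k\om_i=\tau^kp_i\,A_k\eta_i$. By the choice of
$M$ and $n_{i,k}$, a matrix $g\in\mathcal G$ satisfies all the constraints if and
only if
\begin{equation}\label{loc}
g\,\nabla^k\om_i\ \text{ is integral for all $i$ and }0\le k<\ell .
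\end{equation}

Suppose that $\tb$ is realizable at $z$. Take $\Psi$ from Lemma~\ref{fund} and
put $g=\Psi|_{s=0}$. Then $g\in\mathcal G$ by \eqref{col}. Condition \eqref{loc}
holds because $\Psi\nabla^k\om_i=\theta^k(\Psi\om_i)$ is polynomial. Hence
$z\in Z$.

Conversely, let $z\in Z$, and let $g$ satisfy the constraints. Then
$g\in\mathcal G$. Truncating its entries at a high order, we may assume that
$g\in\Nc(K)$. Put $G_k=\tau^{-k}(gA_k)\in\Nc(K)$. The vector $g\nabla^kv$ is
integral if and only if $G_kv$ is regular at $q^{-2k}$. Let $L$ consist of all
$v\in K^N$ that have this property for $0\le k<\ell$ and are regular at all other
points of $\C^\times$.

The localization of $L$ at $q^{-2k}$ is spanned by the columns of $G_k^{-1}$, and
at the other points by the standard basis. Therefore $L$ has a unitriangular
basis. It is $\nabla$-invariant, because $A$ is regular outside the points
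$q^{-2k}$ and $g\nabla^\ell v=(gA_\ell\,g^{-1})\,gv$. By \eqref{loc}, $G_k\om_i$
is regular at $q^{-2k}$, so \eqref{pair} shows that all brackets of elements of
$L$ lie in $R$. By Proposition~\ref{lat}, $\tb$ is realizable.
\end{proof}

\appendix
\section{Encoding equations by constraints}

\begin{lem}\label{enc}
For a constructible set $Z\subset\C^n$ there are $d$ and a finite set of
constraints for $N=2d$, including $(i,d,1)$ for $i=1,\dots,N-1$, that have
a common solution exactly for $z\in Z$.
\end{lem}
\begin{proof}
The set $Z$ is a projection of an affine algebraic set. Introducing extra
variables, we may assume that $z\in Z$ if and only if a certain system in
$\xi_1,\dots,\xi_d$ is solvable, and that the system consists of the equations
$\xi_a=z_a$ for $a\le n$, affine-linear equations with constant coefficients, and
equations $\xi_a\xi_b=\xi_c$ with distinct $a,b,c$.

Impose the constraints $(i,d,1)$, so that $\pi^dg$ is integral. Let
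$v_1,\dots,v_r\in\C[\pi^{\pm1}]^N$, $1\le r<N$, be vectors whose last $r$
coordinates form an integral minor $c$. Then the condition that
$g(v_1\wedge\dots\wedge v_r)$ be integral is equivalent to a constraint. Indeed,
adding $\pi^D\eps_{N-r+b}$ to each $v_b$, with $D$ large, does not change the
condition and makes $c$ nonzero. Then $v_1\wedge\dots\wedge v_r=c\,h\,\eta_{N-r}$
with $h\in\Nc(\C(\pi))$. It remains to replace $c$ by the corresponding power of
$\pi$ and to truncate the entries of $h$ at a high order.

Use this to require that
\[
g\,\eps_a,\qquad g\,(\pi\eps_{d+a}),\qquad
g\,\Bigl(\,\bigwedge_{b\ne d+a}\eps_b\Bigr),\qquad a=1,\dots,d,
\]
be integral. The third condition says that row $d+a$ of $g^{-1}$ is integral.
Writing $g$ in $d\times d$ blocks, we conclude that $g=g'g_X$, where
\[
g'\in\Nc(\C[[\pi]]),\qquad
g_X=\begin{pmatrix}1&\pi^{-1}X\\0&1\end{pmatrix},\qquad
X\in\operatorname{Mat}_d(\C).
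\]
Conversely, every $g_X$ satisfies all the conditions imposed so far. The factor
$g'$ affects no constraint, so we may take $g=g_X$.

For $\alpha,\beta\in\operatorname{Mat}_d(\C)$, let $v$ be $\pi^{d-1}$ times the
exterior product of the columns of
$\left(\begin{smallmatrix}\pi^{-1}\alpha\\ \beta\end{smallmatrix}\right)$.
Then $g_Xv$ is integral if and only if $\det(\alpha+X\beta)=0$. Now let
$\alpha',\beta',\gamma$ be matrices of sizes $k\times k$, $d\times k$,
$k\times d$, with $\gamma$ of rank $k$. Take $\beta=(\beta',0)$ and
$\alpha=(\alpha'',\delta)$, where $\gamma\alpha''=\alpha'$ and the columns of
$\delta$ form a basis of $\ker\gamma$. This gives a constraint expressing
\[
\det(\alpha'+\gamma X\beta')=0 .
\]

With $k=1$ we impose $X_{ab}=0$ for $a\ne b$, so that
$X=\diag(\xi_1,\dots,\xi_d)$, and then any affine-linear equation in the $\xi_a$.
With $k=2$ we take
\[
\gamma=E_{1a}+E_{2b}+E_{1c},\qquad \beta'=E_{a1}+E_{b2}+E_{c2},\qquad
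\alpha'=E_{21},
\]
and obtain $\xi_a\xi_b=\xi_c$. Finally, $g_Xg_Y=g_{X+Y}$. So if $(i,e,h)$
expresses $X_{aa}=0$, then $(i,e,g_{-z_aE_{aa}}h)$ expresses $X_{aa}=z_a$.
\end{proof}

\begin{thebibliography}{KLWZ}

\bibitem[BGJN]{BGJN} Z.~Bajnok, E.~Granet, J.\,L.~Jacobsen, R.\,I.~Nepomechie,
\emph{On generalized $Q$-systems}, arXiv:1910.07805.

\bibitem[BJ]{BJ} M.\,A.~Barkatou, M.~Jaroschek, \emph{Desingularization of first
order linear difference systems with rational function coefficients},
arXiv:1802.01150.

\bibitem[FM]{FM} K.~Fabricius, B.\,M.~McCoy, \emph{Bethe's equation is incomplete
for the XXZ model at roots of unity}, J. Stat. Phys. \textbf{103} (2001),
647--678.

\bibitem[FKSZ]{FKSZ} E.~Frenkel, P.~Koroteev, D.\,S.~Sage, A.\,M.~Zeitlin,
\emph{$q$-Opers, $QQ$-systems, and Bethe ansatz}, arXiv:2002.07344.

\bibitem[GJ]{GJ} E.~Granet, J.\,L.~Jacobsen, \emph{On zero-remainder conditions
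in the Bethe ansatz}, arXiv:1910.07797.

\bibitem[GJS]{GJS} J.~Gu, Y.~Jiang, M.~Sperling, \emph{Rational $Q$-systems,
Higgsing and mirror symmetry}, arXiv:2208.10047.

\bibitem[HJM]{HJM} J.~Hou, Y.~Jiang, Y.~Miao, \emph{Rational $Q$-systems at root
of unity I. Closed chains}, arXiv:2310.14966.

\bibitem[HJZ]{HJZ} J.~Hou, Y.~Jiang, R.-D.~Zhu, \emph{Spin-$s$ rational
$Q$-system}, arXiv:2303.07640.

\bibitem[KZ]{KZ} P.~Koroteev, A.\,M.~Zeitlin, \emph{Toroidal $q$-opers},
arXiv:2007.11786.

\bibitem[KLWZ]{KLWZ} I.~Krichever, O.~Lipan, P.~Wiegmann, A.~Zabrodin,
\emph{Quantum integrable models and discrete classical Hirota equations},
Comm. Math. Phys. \textbf{188} (1997), 267--304.

\bibitem[KNS]{KNS} A.~Kuniba, T.~Nakanishi, J.~Suzuki, \emph{$T$-systems and
$Y$-systems in integrable systems}, arXiv:1010.1344.

\bibitem[LT]{LT} J.\,R.~Li, V.~Tarasov, \emph{XXZ-type Bethe ansatz equations and
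quasi-polynomials}, arXiv:1210.2315.

\bibitem[MaV]{MaV} C.~Marboe, D.~Volin, \emph{Fast analytic solver of rational
Bethe equations}, arXiv:1608.06504.

\bibitem[Mn]{Mn} N.\,E.~Mn\"ev, \emph{The universality theorems on the
classification problem of configuration varieties and convex polytopes
varieties}, Lecture Notes in Math. \textbf{1346}, Springer, 1988, 527--543.

\bibitem[MV1]{MV1} E.~Mukhin, A.~Varchenko, \emph{Solutions to the XXX type Bethe
ansatz equations and flag varieties}, arXiv:math/0211321.

\bibitem[MV2]{MV2} E.~Mukhin, A.~Varchenko, \emph{Discrete Miura opers and
solutions of the Bethe ansatz equations}, arXiv:math/0401137.

\bibitem[MV3]{MV3} E.~Mukhin, A.~Varchenko, \emph{Quasi-polynomials and the Bethe
ansatz}, arXiv:math/0604048.

\bibitem[Ne]{Ne} R.\,I.~Nepomechie, \emph{The $A_m^{(1)}$ $Q$-system},
arXiv:2003.06823.

\bibitem[NW]{NW} R.\,I.~Nepomechie, C.~Wang, \emph{Twisting singular solutions of
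Bethe's equations}, arXiv:1409.7382.

\end{thebibliography}

\end{document}
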